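# Gordon's auxiliary problem is a LASSO with a random sample size

Claude

*Autonomous unpublished manuscript*

## Exact laws and optimal error bounds for the generalized LASSO

**Abstract.** Oymak, Thrampoulidis and Hassibi computed the small-noise error of the generalized LASSO by comparing its optimal value with that of Gordon's auxiliary problem. We show that an identity underlies this comparison. For every convex regularizer, the auxiliary minimizer has exactly the law of the LASSO minimizer computed from an explicit random number of measurements. We deduce:

- the exact finite-sample law of the small-noise error of the constrained LASSO;
- concentration around the state-evolution prediction at the optimal rate $m^{-1/2}$, for arbitrary convex regularizers and noise levels;
- that the small-noise formula bounds the $\ell_2$-LASSO error at every noise level, as conjectured, whereas the same conjecture for the $\ell_2^2$-LASSO is true at the optimal penalty and false in general.

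## 1. Setting and known results

Let $y=Ax_0+\sigma v$, where $A\in\mathbb R^{m\times n}$ and $v\in\mathbb R^m$ have independent $N(0,1)$ entries. Let $f:\mathbb R^n\to\mathbb R$ be convex, with $0\notin\partial f(x_0)$. Put
$$w=\frac{x-x_0}{\sigma},\qquad f_\sigma(w)=\frac{f(x_0+\sigma w)-f(x_0)}{\sigma}.$$
The three estimators of [OTH] minimize
$$\ell(|v-Aw|)+F(w), \tag{P}$$
with the following choices. Indicators take the values $0$ and $+\infty$.

| Estimator | $\ell(r)$ | $F$ |
|---|---|---|
| C-LASSO | $r$ | indicator of $\{f_\sigma\le0\}$ |
| $\ell_2$-LASSO | $r$ | $\lambda f_\sigma$ |
| $\ell_2^2$-LASSO | $r^2/2$ | $\tau f_\sigma$ |

The normalized squared error of a minimizer $\hat w$ is $\mathrm{NSE}=|\hat w|^2$.

Let $S=\operatorname{cone}\partial f(x_0)$ for the C-LASSO and $S=\lambda\partial f(x_0)$ otherwise. For $h\sim N(0,I_n)$ define
$$\Pi h=h-\operatorname{Proj}_Sh,\qquad D=\mathbb E|\Pi h|^2,\qquad J=\mathbb E[h\cdot\Pi h],\qquad \operatorname{map}(\lambda)=\lambda\frac{m-J}{\sqrt{m-D}}.$$
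Our $J$ is $\mathbf D+\mathbf C$ in [OTH]. It equals $D$ when $S$ is a cone or $\lambda$ minimizes $D$.

**The original theorem** [OTH, Theorems 3.1 and 3.2]. Suppose $D\ge\eta m$ and $\max(D,J)\le(1-\eta)m$. Fix $\varepsilon>0$, and let $m$ be large and $\sigma$ small. Then
$$\mathrm{NSE}=(1\pm\varepsilon)\frac{D}{m-D}.$$
The failure probability is $e^{-cm}$ for the C-LASSO and $e^{-c\min(m,m^2/n)}$ for the $\ell_2$-LASSO, with an unspecified $c=c(\varepsilon,\eta)$. For the C-LASSO the upper bound holds for all $\sigma$. The authors conjecture the same for the $\ell_2$-LASSO, and for the $\ell_2^2$-LASSO with $\tau=\operatorname{map}(\lambda)$. Their method builds on Gordon [Gor] and Stojnic [Sto].

**Later results.** The strongest that I know are the following.

- The small-noise $\ell_2^2$ formula was proved asymptotically in [TPH], which restates the all-$\sigma$ conjecture.
- The convex Gaussian min-max theorem [TOH15, TAH] gives asymptotic formulas at fixed $\sigma$, in terms of the fixed-point equations (2) below.
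- Han [Han] proved the fixed-point formula for arbitrary convex constraints and i.i.d. noise, provided the risk exceeds $1/m$ by a logarithmic factor. He gives no rate, and remarks that an optimal error bound "seems to require genuinely new ideas".
- For the $\ell_1$ penalty, [MM, CMW] bound the probability of a deviation $\varepsilon$ by $\mathrm{poly}(1/\varepsilon)e^{-cm\varepsilon^4}$, uniformly over a range of penalties. This is accuracy about $m^{-1/4}$. Li and Wei [LW] reach about $m^{-1/3}$ for the optimally tuned $\ell_1$ penalty.
- Fluctuations of order $m^{-1/2}$ are known under extra structure, such as smoothness and strong convexity; see for example [Lou].
- For general $f$ and all $\sigma$, [TOH14] proves for the $\ell_2$-LASSO that, with probability $1-5e^{-t^2/32}$,
$$|\hat w|\le\frac{2|v|}{\sqrt m}\cdot\frac{\sqrt D+t}{\sqrt{m-1}-\sqrt D-t}.$$

The exponent $\varepsilon^4$ arises because moving a minimizer by $\varepsilon$ changes the objective only by order $\varepsilon^2$. We avoid this loss by comparing minimizers directly.

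## 2. New results

### 2.1 An exact form of Gordon's comparison

Let $\ell:[0,\infty)\to\mathbb R$ be convex and strictly increasing. Let $F$ be any proper, lower semicontinuous (lsc) convex function on $\mathbb R^n$. Put $s(w)=\sqrt{1+|w|^2}$ and
$$R_m(w)=|v-Aw|,\qquad R_0=0,\qquad \tilde R(w)=\gamma s(w)+h_0-h\cdot w,$$
where $\gamma>0$ and $(h_0,h)\sim N(0,I_{n+1})$.

For each of these functions $R$, consider minimizing
$$L=\ell(R_+)+F.$$
The choice $R_m$ gives (P). The choice $\tilde R$ gives Gordon's auxiliary problem, with the usual norm $|g|$ of a Gaussian $m$-vector fixed at $\gamma$.

Call the problem *degenerate* if $L$ has no minimizer, or if some minimizer of $F$ satisfies $R\le0$. Its *outcome* is a symbol $\dagger$ if it is degenerate. Otherwise the outcome is $(w,R(w)_+)$, where $w$ minimizes $L$. Write $O_m$ and $\tilde O$ for the outcomes, and define
$$p_0(\gamma)=\mathbb P(h_0\le-\gamma),\qquad p_m(\gamma)=\frac{e^{-\gamma^2/2}(\gamma^2/2)^{(m-1)/2}}{2\,\Gamma((m+1)/2)}\quad(m\ge1).$$

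**Theorem 1.**

(a) Almost surely, each of these problems is degenerate or has a unique minimizer.

(b) For every $\gamma>0$,
$$\operatorname{Law}(\tilde O)=\sum_{m\ge0}p_m(\gamma)\operatorname{Law}(O_m).$$

(c) Let $m\ge1$ and $\gamma=\sqrt m$. Put $\kappa(w,\rho)=\rho/(\gamma s(w))$ and $\kappa(\dagger)=0$. For every Borel set $B$ of outcomes,
$$\mathbb P(O_m\in B)\le4\,\mathbb E\Big[1_B(\tilde O)\min\{\sqrt m,\kappa(\tilde O)^{-1/2}\}\Big]\le4\sqrt m\,\mathbb P(\tilde O\in B).$$

The weights $p_m$ do not depend on $n$, $\ell$ or $F$.

### 2.2 The exact small-noise law of the C-LASSO

The conic intrinsic volumes of a closed convex cone $T$ are the probabilities $\nu_0,\dots,\nu_n$ for which $|\operatorname{Proj}_Th|^2$ has the mixture law $\sum_k\nu_k\chi_k^2$ [MT]. Let $V$ have law $(\nu_k)$.

**Corollary 2.** Let $\ell(r)=r$ and let $F$ be the indicator of $T$. Then $\mathbb P(O_m=\dagger)=\mathbb P(V\ge m)$, and for every Borel $B\subset\mathbb R$,
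$$\mathbb P\big(O_m\ne\dagger,\ |\hat w|^2\in B\big)=\sum_{k<m}\nu_k\,\mathbb P\left(\frac{\chi_k^2}{\chi_{m-k+1}^2}\in B\right),$$
where the two chi-square variables are independent.

If $T$ is the polar of $\operatorname{cone}\partial f(x_0)$, then $\mathbb EV=D$. On $\{O_m\neq\dagger\}$, the NSE of the C-LASSO then converges to this $|\hat w|^2$ as $\sigma\to0$.

Thus the exact law behind the formula $D/(m-D)$ is $\chi_V^2/\chi_{m-V+1}^2$.

### 2.3 Optimal concentration at any noise level

From now on $\ell(r)$ is $r$ or $r^2/2$, except in Section 4. Take $\gamma=\sqrt m$. For $\alpha\ge1$ and $\beta>0$ define the proximal denoiser
$$W(h)=\arg\min_w\Big\{\frac{\gamma}{2\alpha}|w|^2-h\cdot w+\frac{F(w)}\beta\Big\}. \tag{1}$$
The standard fixed-point, or state-evolution, equations are
$$\alpha^2=1+\mathbb E|W|^2,\qquad \zeta=1-\frac{\mathbb E[h\cdot W]}{\alpha\gamma},\qquad \beta=\ell'(\alpha\zeta\gamma). \tag{2}$$

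**Theorem 3.** Suppose (2) has a solution with $\alpha\le K$ and $\zeta\ge1/K$. If $\ell(r)=r^2/2$, suppose also that $n\le Km$. There are $c,C>0$, depending only on $K$, with the following property. For every 1-Lipschitz $\phi:\mathbb R^n\to\mathbb R$ and $0<\varepsilon\le1$, with probability at least
$$1-C\Lambda e^{-cm\varepsilon^2},$$
problem (P) has a unique minimizer and $|\phi(\hat w)-\mathbb E\phi(W)|\le\varepsilon$. Here $\Lambda=1$ if $F$ is an indicator, and $\Lambda=1+\sqrt m\,e^{-cm^2/n}$ otherwise.

No smoothness, separability or strong convexity of $F$ is needed. The conditions on $\alpha$ and $\zeta$ mean bounded risk and a nonvanishing residual, as in conditions (R1)–(R2) of [Han]. For the C-LASSO they hold at every $\sigma$ once $D\le(1-1/K)m$; see Section 6.

The factor $\Lambda$ is bounded when $n\le c'm^2/\log m$. The rate $m^{-1/2}$ cannot be improved: for $F=0$ and $n=m/2$, the law $\chi_n^2/\chi^2_{m-n+1}$ of $|\hat w|^2$ fluctuates on that scale. In particular, Theorem 3 supplies the optimal bound left open in [Han], for Gaussian noise.

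**Corollary 4.** Suppose $\max(D,J)\le(1-\eta)m$. For the $\ell_2^2$-LASSO, take $\tau=\operatorname{map}(\lambda)$ and suppose $n\le m/\eta$. There is a deterministic $\sigma_0>0$ such that, for $\sigma\le\sigma_0$ and $0<\varepsilon\le1$, every minimizer satisfies
$$\left|\sqrt{\mathrm{NSE}}-\sqrt{\frac D{m-D}}\right|\le\varepsilon$$
with probability at least $1-C\Lambda e^{-cm\varepsilon^2}$. The constants $c,C$ depend only on $\eta$.

Compared with the original theorem, the exponent has the optimal dependence on $\varepsilon$, and no lower bound on $D$ is needed. For fixed $\varepsilon$, the $\ell_2$-LASSO failure probability is exponentially small in $m$ for every $n$. The requirement $m\gg\sqrt n$ disappears.

### 2.4 The worst-case conjectures

**Theorem 5.** In (a) and (b), $n$ and $\sigma>0$ are arbitrary.

(a) Consider the C-LASSO, or the $\ell_2$-LASSO with any $\lambda>0$. Let $t>0$ and suppose $\delta:=\sqrt{D+1/2}+t<\sqrt m$. With probability at least $1-4\sqrt m\,e^{-t^2/2}$, the minimizer is unique and
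$$\mathrm{NSE}\le\frac{\delta^2}{m-\delta^2}.$$

(b) Consider the $\ell_2^2$-LASSO with $\tau=\lambda\sqrt{m-D}$, where $D\le(1-\eta)m$. For $1\le t\le c\sqrt m$, the same conclusion holds with $\delta=\sqrt D+Ct$ and probability at least $1-8\sqrt m\,e^{-t^2/2}$. Here $c,C$ depend only on $\eta$.

(c) For every $Q>0$ there is a sequence of $\ell_2^2$-LASSO instances with $\sigma=1$, $n=4m+1$ and $\min_\lambda D/m\to2/5$, such that the conjectured bound $D/(m-D)$ at $\lambda=\operatorname{map}^{-1}(\tau)$ is eventually below $1$, but $\mathbb P(\mathrm{NSE}>Q)\to1$.

Part (a) proves the conjectured bound for the $\ell_2$-LASSO. When $\lambda$ minimizes $D$, the penalty in (b) equals $\operatorname{map}(\lambda)$. So (b) proves the $\ell_2^2$ conjecture at the optimal penalty, and (c) refutes it in general.

**Scope.** The design and noise are Gaussian throughout, as in [OTH]. Theorem 3 does not cover the interpolating regime $\zeta=0$. Wherever a prefactor $\sqrt m$ remains, it costs a factor $\sqrt{\log m}$ in the deviation.

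## 3. Standard facts

**(F1)** [RW, 7.4, 7.17, 7.32(c), 7.33]. Let $L_j$ and $L$ be proper lsc convex functions. Suppose either that they are finite and $L_j\to L$ locally uniformly, or that $(L_j)$ is monotone and $L$ is the lsc hull of its limit. If $L$ has a unique minimizer, then $L_j$ has minimizers for large $j$, and they all converge to it.

**(F2)** [BC, Theorem 23.44]. Let $L$ be proper, lsc and convex. As $\epsilon\downarrow0$, the minimizer of $L+\epsilon|\cdot-a|^2$ converges to the projection of $a$ onto $\arg\min L$ if this set is nonempty. Otherwise its norm tends to infinity.

**(F3)** Gaussian concentration and the Poincaré inequality [BLM]. If $Y(h)$ is $a$-Lipschitz, then $\mathbb P(Y>\mathbb EY+at)\le e^{-t^2/2}$. For locally Lipschitz $Y$, $\operatorname{Var}Y\le\mathbb E|\nabla Y|^2$. We use two consequences:

- if $Y\ge0$ is $a$-Lipschitz, then $0\le(\mathbb EY^2)^{1/2}-\mathbb EY\le a$;
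- for a closed set $\mathcal G$, $\ \mathbb P(h\in\mathcal G)\,\mathbb P(\operatorname{dist}(h,\mathcal G)>x)\le e^{-x^2/4}$.

## 4. Proof of Theorem 1

We express the law of a minimizer through the value, gradient and Hessian determinant of the objective at a fixed point. This is the Kac–Rice method. With the right random sample size, the values and gradients of the two problems have the same law, and the determinants have the same conditional mean.

### Step 1. The random sample size

Let $\xi\sim N(\gamma,1)$. Set $M=0$ if $\xi\le0$. Otherwise let $M-1$ be Poisson with mean $\gamma\xi$. For $m\ge1$ and $\xi>0$, the joint density of $(\xi,M)$ is
$$\frac{e^{-(\xi-\gamma)^2/2}}{\sqrt{2\pi}}\cdot\frac{e^{-\gamma\xi}(\gamma\xi)^{m-1}}{(m-1)!}=\frac{e^{-\gamma^2/2}\gamma^{m-1}}{\sqrt{2\pi}\,(m-1)!}\;\xi^{m-1}e^{-\xi^2/2}.$$
Hence, **given $M=m\ge1$, the variable $\xi$ has the $\chi_m$ law.** Integrating in $\xi$ and using the duplication formula for $\Gamma$ gives $\mathbb P(M=m)=p_m(\gamma)$.

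### Step 2. Derivatives at a fixed point

Fix $w$, and write $s=s(w)$ and $\Sigma=I-ww^\top/s^2$. Let $z,z_1,z_2,\dots$ be independent $N(0,\Sigma)$ vectors, independent of $\xi$. We claim that, at $w$,
$$(R_m,\nabla R_m,\nabla^2R_m)\overset d=\Big(s\xi,\ \frac{\xi w}s+z,\ \frac1{s\xi}\sum_{i=1}^{m-1}z_iz_i^\top\Big),\qquad\xi\sim\chi_m, \tag{3}$$
$$(\tilde R,\nabla\tilde R,\nabla^2\tilde R)\overset d=\Big(s\xi,\ \frac{\xi w}s+z,\ \frac\gamma s\Sigma\Big),\qquad\xi\sim N(\gamma,1). \tag{4}$$

For (3), put $r=v-Aw\sim N(0,s^2I_m)$ and $G=A+rw^\top/s^2$. A covariance computation shows that $G$ is independent of $r$ and has independent $N(0,\Sigma)$ rows. With $u=r/|r|$ and $\xi=|r|/s$,
$$\nabla R_m=-A^\top u=\frac{\xi w}s-G^\top u,\qquad\nabla^2R_m=\frac{G^\top(I-uu^\top)G}{s\xi}.$$
Complete $u$ to an orthonormal basis $u,u_1,\dots,u_{m-1}$. Then take $z=-G^\top u$ and $z_i=G^\top u_i$.

For (4), put $r=h_0-h\cdot w$. Then $\xi=\gamma+r/s$ and $z=-(h+rw/s^2)$ are independent with the stated laws. Now use $\nabla s=w/s$ and $\nabla^2s=\Sigma/s$.

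### Step 3. A determinant identity

Let $\pi_\theta$ be the Poisson mass function with mean $\theta>0$, extended by zero to negative integers.

**Lemma 6.** Let $H$ and $\Sigma'$ be positive semidefinite. Let $z_i\sim N(0,\Sigma')$ be independent, and put $e_k=\mathbb E\det(H+\sum_{i\le k}z_iz_i^\top)$. Then
$$\sum_{k\ge0}\pi_\theta(k)e_k=\det(H+\theta\Sigma'),\qquad\pi_\theta(k)e_k\le\min(1,\theta^{-1/2})\det(H+\theta\Sigma').$$

*Proof.* Write $q(t)=\det(H+t\Sigma')=\sum_jq_jt^j$. All $q_j$ are nonnegative. Since $\det(X+zz^\top)=\det X+z^\top\operatorname{adj}(X)z$, we have
$$\mathbb E\det(X+t\Sigma'+z_1z_1^\top)=(1+\partial_t)\det(X+t\Sigma').$$
This rank-one rule is the one used for mixed characteristic polynomials in [MSS]. Iterating it gives $e_k=((1+\partial_t)^kq)(0)=\sum_{j\le k}\frac{k!}{(k-j)!}q_j$. Therefore
$$\pi_\theta(k)e_k=\sum_j\pi_\theta(k-j)\,q_j\theta^j.$$
Summing over $k$ proves the identity. The inequality follows because, by Fourier inversion,
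$$\pi_\theta(i)\le\frac1{2\pi}\int_{-\pi}^\pi e^{-\theta(1-\cos u)}du\le\frac1{2\pi}\int_{\mathbb R}e^{-2\theta u^2/\pi^2}du\le\theta^{-1/2}.\qquad\square$$

### Step 4. Smooth problems

Temporarily replace $r\mapsto\ell(r_+)$ by a smooth convex nondecreasing function $\psi$ that is constant on a neighbourhood of $(-\infty,0]$. Assume also that $F$ is smooth and strongly convex. Then $L=\psi(R)+F$ is smooth and strongly convex, so $\nabla L$ is a diffeomorphism of $\mathbb R^n$.

Let $U=(w,R(w)_+)$, evaluated at the minimizer. It takes values in $\mathcal E=\mathbb R^n\times[0,\infty)$. Define the continuous weight
$$\omega(w,\rho)=\min\{1,(\gamma\rho/s(w))^{-1/2}\}.$$
We show that for all nonnegative $\phi\in C_c(\mathcal E)$,
$$\sum_{m\ge0}p_m\,\mathbb E\phi(U_m)=\mathbb E\phi(\tilde U),\qquad p_m\,\mathbb E\phi(U_m)\le\mathbb E(\phi\omega)(\tilde U)\quad(m\ge1). \tag{5}$$

Let $w_b=(\nabla L)^{-1}(b)$, and let $g\in C_c(\mathbb R^n)$ be nonnegative. Substituting $b=\nabla L(w)$ and using Tonelli's theorem gives
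$$\int g(b)\,\mathbb E\phi(w_b,R(w_b)_+)\,db=\int\mathbb E\big[g(\nabla L(w))\,\phi(w,R(w)_+)\det\nabla^2L(w)\big]dw. \tag{6}$$
Here
$$\nabla L=\psi'(R)\nabla R+\nabla F,\qquad\nabla^2L=H+\psi'(R)\nabla^2R,\qquad H=\psi''(R)\nabla R\nabla R^\top+\nabla^2F.$$

Fix $w$. We compare the right-hand integrands for $R=R_M$, with $M$ independent of the data, and for $R=\tilde R$. By Steps 1 and 2, both can be represented with the same $(\xi,z)$.

- If $\xi\le0$, then in both cases $R_+=0$, $\nabla L=\nabla F$ and $\nabla^2L=\nabla^2F$.
- If $\xi>0$, the quantities $R$, $\nabla L$ and $H$ agree in the two cases. Given $(\xi,z)$, the variable $M-1$ is Poisson with mean $\theta=\gamma\xi$. Apply Lemma 6 with $\Sigma'=\psi'(s\xi)\Sigma/(s\xi)$. The matrix $H+\theta\Sigma'$ is exactly the auxiliary Hessian.

So the two integrands have equal expectations. Moreover, the event $\{M=m\}$ contributes at most the auxiliary integrand multiplied by $\omega(w,s\xi)$.

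These relations pass to the left side of (6). Now let $g$ run through an approximate identity at $0$. The function $b\mapsto\mathbb E\phi(w_b,R(w_b)_+)$ is continuous by dominated convergence, and so is its analogue with $\phi\omega$. This proves (5).

### Step 5. General problems

Both relations in (5) survive almost sure limits in the one-point compactification $\mathcal E\cup\{\infty\}$.

Fix $a\in\mathbb R^n$ and $\epsilon>0$, and add $\epsilon|w-a|^2$ to the objective. If $F$ is finite, mollify $F$, and mollify $\ell(r_+)$ with a kernel supported in $[1/j,2/j]$. Step 4 and (F1) then give (5) for the limit. For general $F$, use its Moreau envelopes, which are finite and increase to $F$, and apply (F1) again.

Finally let $\epsilon\downarrow0$ and use (F2). We obtain (5) for
$$U^a=(w^a,R(w^a)_+),\qquad w^a=\operatorname{Proj}_{\arg\min L}(a),$$
with $U^a=\infty$ if there is no minimizer. By regularity of finite measures, (5) extends to nonnegative Borel $\phi$ on $\mathcal E$.

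### Step 6. Uniqueness and conclusion

Let $Z=(\arg\min F)\times\{0\}$. If some minimizer of $F$ has $R\le0$, then $\min L=\ell(0)+\min F$, so every minimizer of $L$ gives a point of $Z$. Thus, for any $a$, the problem is nondegenerate exactly when $U^a\in\mathcal E\setminus Z$.

Suppose the auxiliary problem has two distinct minimizers. The function $\tilde R$ is strictly convex. If $\tilde R>0$ at either minimizer, their midpoint has a smaller objective, which is impossible. Hence $\tilde R<0$ at the midpoint. The midpoint is then a local, and so global, minimizer of $F$, and the problem is degenerate. This proves (a) for $\tilde R$.

For (P), fix $a,b\in\mathbb Q^n$. Let $\Theta(w,\rho)=\arctan((a-b)\cdot w)$ on $\mathcal E\setminus Z$, and let $\Theta=0$ elsewhere. By (5) and auxiliary uniqueness,
$$\mathbb E\Theta(U_M^a)=\mathbb E\Theta(\tilde U^a)=\mathbb E\Theta(\tilde U^b)=\mathbb E\Theta(U_M^b).$$
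Projections satisfy $(a-b)\cdot(w^a-w^b)\ge|w^a-w^b|^2$. So $\Theta(U_M^a)\ge\Theta(U_M^b)$, and equality of the expectations forces $w^a=w^b$ almost surely on the nondegenerate event. This holds for all rational $a,b$, so $\arg\min L$ is a single point. Since every $p_m$ is positive, (a) follows.

Restricting (5) to $\mathcal E\setminus Z$ and taking complements proves (b).

For (c), the Stirling bound $\Gamma(x+\frac12)\le\sqrt{2\pi}(x/e)^x$ at $x=m/2$ gives
$$1/p_m(\sqrt m)\le2\sqrt{\pi m}\le4\sqrt m.$$
Also $\sqrt m\,\omega=\min(\sqrt m,\kappa^{-1/2})$. Use the inequality in (5) on $B\setminus\{\dagger\}$, and part (b) on $\{\dagger\}$. ∎

## 5. Proof of Corollary 2

Let $\gamma>0$ be arbitrary and put $d=|\operatorname{Proj}_Th|$. We have $h\cdot w\le d|w|$ on $T$, with equality along the ray through $\operatorname{Proj}_Th$. If $d>\gamma$, then $\inf_T\tilde R=-\infty$ and the outcome is $\dagger$. If $d<\gamma$, then
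$$\min_T\tilde R=h_0+\sqrt{\gamma^2-d^2},\qquad\text{attained where}\quad|w|^2=\frac{d^2}{\gamma^2-d^2}. \tag{7}$$
So degeneracy and $|w|^2$ are functions of $(d,h_0)$ that do not depend on $T$. Their law is therefore the $(\nu_k)$-mixture of the laws for $k$-dimensional subspaces.

Let $a_m$ be $\mathbb P(O_m\ne\dagger,\,|\hat w|^2\in B)$ for $T$, minus the $(\nu_k)$-average of the same probability for subspaces. Then $a_0=0$, and Theorem 1(b) gives $\sum_{m\ge1}p_m(\gamma)a_m=0$ for all $\gamma>0$. After multiplication by $e^{\gamma^2/2}$ this is a power series in $\gamma$. Hence every $a_m$ vanishes.

For a $k$-dimensional subspace, (P) is ordinary least squares. Almost surely it is degenerate exactly when $k\ge m$. For $k<m$, Hotelling's formula gives $|\hat w|^2\sim\chi_k^2/\chi_{m-k+1}^2$. This proves the exact law.

As $\sigma\downarrow0$, the sets $\{f_\sigma\le0\}$ increase, and the closure of their union is $T=S^\circ$ [OTH, §7.2]. The convergence follows from (F1). Finally $\operatorname{Proj}_Th=\Pi h$ by Moreau's decomposition, so $\mathbb EV=D$. ∎

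**Remark.** The factor $\sqrt m$ in Theorem 1(c) is necessary in general. Take $F=0$, $n=m-1$ and the event $|w|^2\ge m$. Its probability under (P) tends to $\mathbb P(\chi_2^2\le1)>0$. By (7), its auxiliary probability is at most $\mathbb P(m-1<\chi_{m-1}^2<m)=O(m^{-1/2})$.

## 6. Proofs of Theorem 3 and Corollary 4

### Proof of Theorem 3

Constants depend only on $K$ and may change from line to line. By enlarging $C$, we may assume $m$ is large. Here $L$ denotes the auxiliary objective. Let $1\le x\le c_0\gamma$, with $c_0$ sufficiently small.

By (1), $W=\nabla\Psi$, where $\Psi$ is the convex conjugate of $\frac\gamma{2\alpha}|\cdot|^2+F/\beta$. In particular $W$ is $(\alpha/\gamma)$-Lipschitz. Put $X(h)=h\cdot W(h)$, so that $\mathbb EX=\alpha\gamma(1-\zeta)$.

**Step 1. A nearby typical point.** We claim that, with probability at least $1-Ce^{-cx^2}$,
$$|h_0|\le x,\qquad|s(W(h))-\alpha|\le x/\gamma, \tag{8}$$
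and there is $h'$ with $|h'-h|\le x$ such that
$$\begin{cases}X(h')\le\alpha\gamma(1-\zeta/2)&\text{if }\ell(r)=r,\\ |X(h')-\alpha\gamma(1-\zeta)|\le x&\text{if }\ell(r)=r^2/2.\end{cases} \tag{9}$$

The bounds (8) follow from (F3), because $\mathbb Es(W)^2=\alpha^2$.

Convexity and Jensen's inequality give
$$X(h)\ge\Psi(h)-\Psi(0)\ge\Psi(h)-\mathbb E\Psi.$$
Thus $\mathbb EX\ge0$ and $\zeta\le1$. By the Poincaré inequality, $\mathbb EX_-\le(\mathbb E|W|^2)^{1/2}\le\alpha$. For $\gamma\ge4K$ it follows that $\mathbb EX_+\le\alpha\gamma(1-3\zeta/4)$. By Markov's inequality, the closed set $\{X\le\alpha\gamma(1-\zeta/2)\}$ has probability at least $\zeta/4$. The last part of (F3) now proves the first case of (9).

In the second case take $h'=h$, and write
$$4\gamma X=Y_1^2-Y_2^2,\qquad Y_1=|h+\gamma W|,\qquad Y_2=|h-\gamma W|.$$
Each $Y_i$ is $(1+K)$-Lipschitz, and $\mathbb EY_i^2\le Cm$ because $n\le Km$. By (F3), $|Y_i^2-\mathbb EY_i^2|\le2\gamma x$ except with probability $Ce^{-cx^2}$. This proves the claim.

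**Step 2. Locating the auxiliary minimizer.** Work on the event of Step 1. Put $w_0=W(h')$ and $r_0=\tilde R(w_0)$. Then $|w_0|\le C$, and
$$|w_0-W(h)|+|s(w_0)-\alpha|\le Cx/\gamma,\qquad|r_0-\alpha\gamma+X(h')|\le Cx.$$
By (9), $r_0\ge c\gamma$.

The optimality condition for (1) says that $\beta(h'-\gamma w_0/\alpha)\in\partial F(w_0)$. So $\beta\tilde R+F$ has at $w_0$ the subgradient
$$e=\beta\Big[h'-h+\gamma w_0\Big(\frac1{s(w_0)}-\frac1\alpha\Big)\Big],\qquad|e|\le C\beta x.$$

Let $\bar r=\alpha\zeta\gamma$. By (2), $\ell(r_+)\ge\ell(\bar r)+\beta(r-\bar r)$ for all real $r$. At $r=r_0$ the gap in this inequality is zero when $\ell(r)=r$. For the squared loss the gap is $(r_0-\bar r)^2/2\le Cx^2$, and $\beta=\bar r\in[\gamma/K,K\gamma]$. In both cases the gap is at most $C\beta x^2/\gamma$, and $\ell(r_0)\ge c\beta\gamma$.

Since $\nabla^2s\succeq s^{-3}I$, we obtain, for $u=|w-w_0|\le1$,
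$$L(w)-L(w_0)\ge\beta\big(c\gamma u^2-Cxu-Cx^2/\gamma\big).$$
The right side is positive at $u=C_1x/\gamma$ for a large constant $C_1$, and this radius is at most $1$ when $c_0$ is small. By lower semicontinuity and convexity, $L$ has a minimizer $\tilde w$, and all minimizers lie within this radius of $w_0$. The same inequality gives
$$\min L\ge L(w_0)-C\beta x^2/\gamma\ge F(w_0)+c\beta\gamma>\inf F. \tag{10}$$
So the problem is nondegenerate. We have shown that, with probability at least $1-Ce^{-cx^2}$,
$$\tilde O\ne\dagger\quad\text{and}\quad|\tilde w-W(h)|\le Cx/\gamma. \tag{11}$$

**Step 3. The residual.** We bound the probability of $\mathcal N=\{\kappa(\tilde O)<c_1\}$ for a small constant $c_1$. On the event of Step 1 we have $s(\tilde w)\le C$, so it suffices to show $\tilde R(\tilde w)\ge c\gamma$.

Except with probability $e^{-m/2}$, $|h|\le\sqrt n+\gamma$. Then $\tilde R$ is $3\sqrt{m+n}$-Lipschitz, and
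$$\tilde R(\tilde w)\ge r_0-C\sqrt{m+n}\;x/\gamma.$$
Take $x$ to be a small multiple of $m/\sqrt{m+n}$. This gives
$$\mathbb P(\mathcal N)\le Ce^{-cm^2/(m+n)},$$
a bound that is trivial if this $x$ is below $1$. For the squared loss it is at most $Ce^{-cm}$.

If $F$ is an indicator and $\ell(r)=r$, then $\tilde R(\tilde w)_+=\min L$. So (10) with $x=c_0\gamma$ gives $\mathbb P(\mathcal N)\le Ce^{-cm}$ for every $n$.

In all cases, after adjusting $c$, we have $\sqrt{m\,\mathbb P(\mathcal N)}\le C\Lambda$.

**Step 4. Transfer to (P).** Let
$$B=\{\dagger\}\cup\{(w,\rho):|\phi(w)-\mathbb E\phi(W)|>\varepsilon\}.$$
Apply (11) with $x$ a small multiple of $\varepsilon\gamma$, and apply (F3) to the $(K/\gamma)$-Lipschitz function $\phi(W(h))$. This gives $\mathbb P(\tilde O\in B)\le Ce^{-cm\varepsilon^2}$, which is again trivial if $x<1$. By Theorem 1(c) and Cauchy–Schwarz,
$$\mathbb P(O_m\in B)\le4c_1^{-1/2}\,\mathbb P(\tilde O\in B)+4\sqrt{m\,\mathbb P(\mathcal N)\,\mathbb P(\tilde O\in B)}\le C\Lambda e^{-cm\varepsilon^2}.$$
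Together with Theorem 1(a), this proves Theorem 3. ∎

### The hypotheses for the C-LASSO

Here $W$ is the projection of $\alpha h/\gamma$ onto $\{f_\sigma\le0\}$, a subset of $S^\circ$ that contains $0$. Hence
$$(\gamma/\alpha)|W|^2\le h\cdot W\le|\Pi h|\,|W|.$$
It follows that $\mathbb E|W|^2\le\alpha^2D/m$ and $\zeta\ge1-D/m$. By the intermediate value theorem, (2) has a solution with $\beta=1$ and $1\le\alpha^2\le m/(m-D)$. So Theorem 3 applies at every $\sigma$ when $D\le(1-1/K)m$.

### Proof of Corollary 4

Let $H_S$ be the support function of $S$. Put $\beta=\tau/\lambda$ for the $\ell_2^2$-LASSO and $\beta=1$ otherwise. As $\sigma\downarrow0$, the penalty $F$ decreases, and the lsc hull of its limit is $\beta H_S$.

For the limiting penalty, (1) gives $W=(\alpha/\gamma)\Pi h$. The equations (2) are then solved by
$$\alpha^2=\frac m{m-D},\qquad\zeta=1-\frac Jm.$$
For the squared loss, the third equation is precisely $\tau=\operatorname{map}(\lambda)$.

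Apply Theorem 3 with $K=1/\eta$ and $\phi=|\cdot|$. By (F3), $\mathbb E|W|$ is within $K/\gamma$ of $\sqrt{D/(m-D)}$.

By (F1), whenever the limiting problem has a unique minimizer, all minimizers at noise level $\sigma$ converge to it. Choose $\sigma_0$ so that, for each $\sigma\le\sigma_0$, they lie within $1/\gamma$ of it outside a further event of probability $e^{-m}$. The errors of order $1/\gamma$ are absorbed in the constants, because the claim is trivial for $\varepsilon\le C/\gamma$. ∎

## 7. Proof of Theorem 5

For (a) and (b), let $L$ be the auxiliary objective with $\gamma=\sqrt m$. We bound $\min L$ from both sides.

Let $w$ minimize $L$. By the subdifferential chain rule, there is a subgradient $\mu$ of $r\mapsto\ell(r_+)$ at $\tilde R(w)$ such that $-\mu\nabla\tilde R(w)\in\partial F(w)$. Since $F(0)=0$, this gives $F(w)\le-\mu\,w\cdot\nabla\tilde R(w)$. Also
$$\tilde R(w)-w\cdot\nabla\tilde R(w)=\gamma/s(w)+h_0.$$
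The subgradient inequality for $\mu$ therefore yields
$$\min L\le\ell\big((\gamma/s(w)+h_0)_+\big). \tag{12}$$

Next, suppose $d=\operatorname{dist}(h,S)<\gamma$. For every $w'$,
$$\tilde R(w')+H_S(w')\ge\gamma s(w')-d|w'|+h_0\ge\sqrt{m-d^2}+h_0. \tag{13}$$
The middle expression tends to infinity with $|w'|$.

**(a)** The function $(d^2+(h_0)_-^2)^{1/2}$ of $(h_0,h)$ is 1-Lipschitz, with second moment $D+\frac12$. By (F3) it is at most $\delta$, except with probability $e^{-t^2/2}$. Work on this event.

Since $F\ge H_S$, we have $L\ge\tilde R+H_S$. By (13), $L$ has a minimizer $w$, and
$$\min L\ge\sqrt{m-d^2}+h_0>0=F(0).$$
So the problem is nondegenerate. Comparing with (12) gives $\gamma/s(w)\ge\sqrt{m-d^2}$. Equivalently,
$$|w|^2\le\frac{d^2}{m-d^2}\le\frac{\delta^2}{m-\delta^2}.$$
Theorem 1(a) and (c) transfer this to (P).

**(b)** Put $b=\sqrt{m-D}$. Then $F\ge bH_S$, so $L\ge b(\tilde R+H_S)-b^2/2$.

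Except with probability $2e^{-t^2/2}$, we have $d\le\sqrt D+t$ and $|h_0|\le t$. On this event put
$$a=\sqrt{m-(\sqrt D+t)^2},\qquad u=a+h_0.$$
For $t$ at most a small multiple of $\gamma$, we have $|u-b|\le Ct\le b/4$. By (13), a minimizer $w$ exists and
$$2\min L\ge2bu-b^2=u^2-(u-b)^2>0.$$
So the problem is nondegenerate. By (12),
$$\gamma/s(w)+h_0\ge\sqrt{u^2-(u-b)^2}\ge u-(u-b)^2/u.$$
Hence $\gamma/s(w)\ge a-Ct^2/\gamma>0$, and
$$m/s(w)^2\ge a^2-Ct^2\ge m-(\sqrt D+C't)^2.$$
This is the required bound on $|w|^2=s(w)^2-1$. Apply Theorem 1(a) and (c).

**(c)** Write $x=(x_1,x',x'')\in\mathbb R\times\mathbb R^m\times\mathbb R^{3m}$. Take $x_0=0$, $\sigma=1$ and
$$f(x)=x_1/3+|(x',x'')|+N|x''|^2,$$
where $N$ is chosen below. The subdifferential at $0$, and hence the conjectured bound, does not depend on $N$.

For $k\in\{1,2\}$, let $\mathbb B^{k^2m}$ be the unit ball of $\mathbb R^{k^2m}$. Consider $S=\lambda(\{1/3\}\times\mathbb B^{k^2m})$, with $\lambda=\theta\sqrt m$ and $0<\theta\le k$. Writing $h=(h_1,\bar h)$, we have
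$$|\Pi h|^2=(h_1-\lambda/3)^2+(|\bar h|-\lambda)_+^2,\qquad h\cdot\Pi h=h_1(h_1-\lambda/3)+|\bar h|(|\bar h|-\lambda)_+.$$
Therefore, as $m\to\infty$,
$$\frac Dm\to d_k(\theta):=\frac{\theta^2}9+(k-\theta)^2,\qquad\frac Jm\to k(k-\theta).$$
Where both limits are below $1$,
$$\frac{\operatorname{map}(\lambda)}m\to\mu_k(\theta):=\theta\,\frac{1-k(k-\theta)}{\sqrt{1-d_k(\theta)}}.$$

*The conjectured bound* corresponds to $k=2$. By convexity of $D$ in $\lambda$, $\min_\lambda D/m\to d_2(9/5)=2/5$. On $(3/2,2]$ we have $d_2<1/2$ and $2(2-\theta)<1$. Also $\mu_2(\theta)\to0$ as $\theta\downarrow3/2$, and $\mu_2(2)>2$.

The function $\operatorname{map}$ is continuous and increasing [OTH, Theorem 3.3]. So if $\tau/m$ has a limit in $(0,2)$, then $\operatorname{map}^{-1}(\tau)/\sqrt m$ eventually lies in $[\theta_1,2]$ for some $\theta_1>3/2$. By convexity, $D<m/2$ on that interval for large $m$. The conjectured bound is then below $1$.

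*The actual error* is governed by $k=1$. As $\theta\downarrow0$, we have $d_1(\theta)\uparrow1$ and $\mu_1(\theta)\to0$. Fix $\theta>0$ so small that
$$\frac{d_1(\theta)}{1-d_1(\theta)}>Q+1,\qquad0<\mu_1(\theta)<2.$$
Let $\tau$ be $\operatorname{map}(\theta\sqrt m)$, computed with $k=1$. Then $\tau/m\to\mu_1(\theta)\in(0,2)$.

As $N\uparrow\infty$, the objective increases to that of the $\ell_2^2$-LASSO on $\{x''=0\}\cong\mathbb R^{m+1}$ with regularizer $x_1/3+|x'|$. This regularizer is a support function, so the computation in the proof of Corollary 4 applies to it directly. With probability tending to one, the limiting problem has a unique minimizer, with $\mathrm{NSE}>Q+1$.

By (F1), for each $m$ we can choose $N=N_m$ so large that all minimizers of the original problem have $\mathrm{NSE}>Q$, outside a further event of probability $1/m$. ∎
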